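\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Limiting profile of localized peaking regimes:\\ a proof by one weighted energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We study weak solutions of quasilinear parabolic equations modelled on
\begin{equation*}
(|u|^{p-1}u)_t-\operatorname{div}(|\nabla u|^{p-1}\nabla u)=0
\quad\text{in }(0,T)\times\Omega,\qquad p>0,
\end{equation*}
whose global energy does not exceed $\exp\big(\omega(T-t)^{-1/(p+\mu)}\big)$, where
$\omega,\mu>0$. Shishkov and Yevgenieva showed that the energy at distance greater than
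$s$ from $\partial\Omega$ stays below
$c_1\exp\big(c_2\omega^{(p+\mu)/\mu}s^{-(p+1)/\mu}\big)$ up to the time $T$. We give a
short self-contained proof. The equation is tested once, with a weight of Aronson's
type, and no iteration is needed. The same weight gives their estimate of large
solutions of equations with degenerate absorption.

\section{Introduction and statement of the results}

Throughout the paper $Q=(0,T)\times\Omega$, where $0<T<\infty$ and
$\Omega\subset\mathbb R^n$, $n\geq1$, is a bounded domain. For a fixed $p>0$ we deal
with the problem
\begin{equation}\label{eq}
P_p(u):=(|u|^{p-1}u)_t-\sum_{i=1}^n\big(a_i(t,x,u,\nabla u)\big)_{x_i}=0\quad\text{in }Q,
\end{equation}
\begin{equation}\label{init}
u(0,\cdot)=u_0\in L^{p+1}(\Omega).
\end{equation}
The functions $a_i$ are continuous, and there are constants $d_0,d_1>0$ such that
\begin{equation}\label{struct}
\sum_{i=1}^na_i(t,x,z,\xi)\xi_i\geq d_0|\xi|^{p+1},\qquad
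|a_i(t,x,z,\xi)|\leq d_1|\xi|^p,\quad i=1,\dots,n,
\end{equation}
for all values of the arguments. We write $A$ for the vector field with components
$a_i(t,x,u,\nabla u)$.

\begin{definition}\label{Def1}
An energy solution of \eqref{eq}, \eqref{init} is a function
$u\in C([0,T);L^{p+1}(\Omega))$ with initial value $u_0$ such that, for every $t<T$,
\begin{enumerate}
\item[i)] $u\in L^{p+1}((0,t);W^{1,p+1}(\Omega))$;
\item[ii)] $(|u|^{p-1}u)_\tau\in L^{\frac{p+1}p}((0,t);(W^{1,p+1}_0(\Omega))^*)$;
\item[iii)] for all $\eta\in L^{p+1}((0,t);W_0^{1,p+1}(\Omega))$,
\begin{equation}\label{ident}
\int_0^t\langle(|u|^{p-1}u)_\tau,\eta\rangle\,d\tau
+\int_0^t\!\!\int_\Omega A\cdot\nabla\eta\,dx\,d\tau=0.
\end{equation}
\end{enumerate}
\end{definition}

No boundary condition is imposed. A peaking regime is described instead by an upper
bound for the growth, as $t\to T$, of the global energy
\begin{equation*}
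h(t)+E(t):=\sup_{0<\tau<t}\int_\Omega|u(\tau,x)|^{p+1}dx
+\int_0^t\!\!\int_\Omega|\nabla u|^{p+1}dx\,d\tau .
\end{equation*}
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega(s)=\{x\in\Omega:d(x)>s\}$.
The quantity to be estimated is the interior energy
\begin{equation*}
h(t,s)+E(t,s):=\int_{\Omega(s)}|u(t,x)|^{p+1}dx
+\int_0^t\!\!\int_{\Omega(s)}|\nabla u|^{p+1}dx\,d\tau .
\end{equation*}

For model equations, localization of peaking regimes was first studied by comparison
with self-similar solutions (see \cite{SGKM}). An energy method that covers general
equations was introduced in \cite{ShSh} and developed in \cite{GSh,KSSh}. It shows that
if $h(t)+E(t)\leq\exp(\omega(T-t)^{-1/p})$, then the interior energy remains bounded as
soon as $s$ exceeds a constant multiple of $\omega^{p/(p+1)}$. For slower regimes the
singularity stays on $\partial\Omega$, and Shishkov and Yevgenieva \cite[Theorem
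1.1]{SY} estimated the limiting profile of the solution. They cut $(0,T)$ into layers
and derive an infinite system of differential inequalities for the energies of the
layers. Repeated use of this system lowers the exponential growth in time to a power. A
second partition, adapted to the solution, and Stampacchia's lemma then remove the
power. The later paper \cite{SY2} on doubly degenerate equations also works with such
systems, and we know of no other proof. Our aim is a direct proof of their theorem, in
the following form.

\begin{theorem}\label{Th1}
There are constants $c_1,c>0$, depending only on $p,n,d_0,d_1$, with the following
property. Let $\omega,\mu>0$, and let $u$ be an energy solution of \eqref{eq},
\eqref{init} such that
\begin{equation}\label{global}
h(t)+E(t)\leq F_\mu(t):=\exp\Big(\omega(T-t)^{-\frac1{p+\mu}}\Big)\qquad\forall\,t\in(0,T).
\end{equation}
Then, with $c_2=c^{1/\mu}$ and $c_3=T^{1/(p+1)}$,
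\begin{equation}\label{main}
h(t,s)+E(t,s)\leq c_1\exp\Big(c_2\,\omega^{\frac{p+\mu}\mu}s^{-\frac{p+1}\mu}\Big)
\qquad\forall\,t\in(0,T),\ \forall\,s\in(0,c_3).
\end{equation}
\end{theorem}

\begin{remark}\label{Rem1}
In \cite{SY} the estimate is stated for $\partial\Omega\in C^2$ and for
$s<c_3\min(1,\omega^{(p+\mu)/(p+1)})$, a range contained in that of \eqref{main}. The
statement there lists only $p,n,d_0,d_1$ as the arguments of $c_1,c_2,c_3$. It has to be
read with $T$ and $\mu$ fixed: the constants constructed in \cite{SY} involve both, and
Examples 1 and 2 in \S3 show that the statement would otherwise be false. None of our
constants depends on $\omega$, $\Omega$, $u_0$ or $u$.
\end{remark}

The tool we use is well known. Energy estimates with a Gaussian weight go back to
Aronson \cite{Ar} and are often called the integral maximum principle (see \cite{Gr1}).
The product of such a weight with a cut-off function appears in Grigor'yan's proof of
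uniqueness for the heat equation on manifolds (see \cite[\S9]{Gr2}). Closest to us is the
work of S\"urig \cite[Lemmas 3.1 and 3.2]{Su}, who uses the weight \eqref{phi} below to
prove sub-Gaussian decay of bounded nonnegative subsolutions of the model equation on
complete manifolds. Lemma \ref{Lem2} is his computation, carried out for sign-changing
solutions under \eqref{struct}. What we add is an observation: if the singular time of
the weight is placed at the peaking time $T$, then near $\partial\Omega$ the weight
decays faster than $F_\mu$ grows, and the maximum of their product gives \eqref{main}.

The argument also covers the second result of \cite{SY}, which concerns the equation
\begin{equation}\label{abs}
P_p(u)+b(t,x)|u|^{\lambda-1}u=0\quad\text{in }Q,\qquad\lambda>p.
\end{equation}
Here $b$ is continuous and positive in $Q$ but may vanish as $t\to T$, and $u$ may be
infinite on the parabolic boundary (a large solution). In the semilinear case, interior
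bounds up to $t=T$ were obtained in \cite{DPP} for power degeneration of $b$ and in
\cite{Sh} for exponential degeneration. When $\partial\Omega\in C^2$ we fix, as in
\cite{SY}, a number $s_\Omega>0$ such that $d$ is of class $C^2$ in the closed layer
$\{d\leq s_\Omega\}$. The areas of the surfaces $\{d=r\}$, $0<r<s_\Omega$, are then
bounded by a constant $C_\Omega$.

\begin{theorem}\label{Th2}
Let $\partial\Omega\in C^2$, and let $u$ be an energy solution of \eqref{abs} (see
Definition \ref{Def2}). Suppose that
\begin{equation}\label{pot}
b(t,x)\geq c_0F_\mu(t)^{-1}g(d(x))\quad\text{in }Q,
\end{equation}
where $c_0>0$ and $g$ is positive and nondecreasing on $(0,\infty)$. Then for
$T/2<t<T$ and $0<\bar s<s<\min(c_3,s_\Omega)$,
\begin{equation}\label{main2}
\begin{aligned}
&h(t,s)+\int_{T/2}^t\int_{\Omega(s)}|\nabla u|^{p+1}dx\,d\tau\\
&\qquad\leq K_1\exp\Big(K_2\,\omega^{\frac{p+\mu}\mu}(s-\bar s)^{-\frac{p+1}\mu}\Big)
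\bigg(\int_0^{\bar s}g(r)^{\frac{p+1}{1+p(\lambda+2)}}dr\bigg)^{-\frac{1+p(\lambda+2)}{\lambda-p}},
\end{aligned}
\end{equation}
where $K_1=K_1(p,n,d_0,d_1,\lambda,c_0,T,\Omega)$ and $K_2=K_2(p,n,d_0,d_1,\lambda,\mu)$.
\end{theorem}

Minimizing over $\bar s$ gives \cite[Theorem 1.2]{SY}.

\section{Energy inequality with an exponential weight}

From now on $q:=p+1$. In this section $u$ is an energy solution of \eqref{eq},
\eqref{init}, and $0<t_0<t<T$. The symbol $\iint$ denotes integration over
$(t_0,t)\times\Omega$, and the time variable is $\tau$. A function on
$[t_0,t]\times\Omega$ is called \emph{admissible} if it is nonnegative, Lipschitz, and
zero for $x$ outside a compact subset of $\Omega$.

The first lemma only justifies the use of $uw$ as a test function. It is one half of
the formula of integration by parts of Alt and Luckhaus \cite{AL}, and we recall the
standard proof.

\begin{lemma}\label{Lem1}
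For every admissible $w$,
\begin{equation}\label{test}
\bigg[\int_\Omega|u|^qw\,dx\bigg]_{t_0}^t+\frac qp\iint A\cdot\nabla(uw)\leq\iint|u|^qw_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=|u|^{p-1}u$ and $A_\delta(\tau)=\delta^{-1}\int_{\tau-\delta}^\tau A$, where
$\delta>0$ is small. For almost every $\tau\in(t_0+\delta,t)$ we may take in
\eqref{ident} the function $\eta$ that equals $\delta^{-1}(uw)(\tau,\cdot)$ on the time
interval $(\tau-\delta,\tau)$ and vanishes at other times. This gives
\begin{equation}\label{stek}
\int_\Omega\frac{v(\tau)-v(\tau-\delta)}\delta\,(uw)(\tau)\,dx
+\int_\Omega A_\delta(\tau)\cdot\nabla(uw)(\tau)\,dx=0 .
\end{equation}
By Young's inequality,
$\big(v(\tau)-v(\tau-\delta)\big)u(\tau)\geq\frac pq\big(|u(\tau)|^q-|u(\tau-\delta)|^q\big)$.
We insert this in \eqref{stek}, integrate in $\tau$, and shift the time variable in the
term containing $u(\tau-\delta)$:
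\begin{equation*}
\begin{aligned}
&\frac1\delta\int_{t-\delta}^t\int_\Omega|u|^qw
-\frac1\delta\int_{t_0}^{t_0+\delta}\!\!\int_\Omega|u|^qw
+\frac qp\int_{t_0+\delta}^t\int_\Omega A_\delta\cdot\nabla(uw)\\
&\qquad\leq\int_{t_0}^{t-\delta}\!\!\int_\Omega|u(\tau)|^q\,\frac{w(\tau+\delta)-w(\tau)}\delta .
\end{aligned}
\end{equation*}
Now let $\delta\to0$. Since $u\in C([t_0,t];L^q(\Omega))$, $A_\delta\to A$ in $L^{q/p}$,
and $w$ is Lipschitz, we obtain \eqref{test}.
\end{proof}

\begin{lemma}\label{Lem2}
There are constants $k,\kappa>0$, depending only on $p,n,d_0,d_1$, such that for every
$s>0$ and every admissible $\chi$, with
\begin{equation}\label{phi}
\varphi(\tau,x):=\kappa\,\big(s-d(x)\big)_+^{q/p}\,(T-\tau)^{-1/p},
\end{equation}
one has
\begin{equation}\label{key}
\bigg[\int_\Omega|u|^q\chi^qe^{-\varphi}dx\bigg]_{t_0}^t
+d_0\iint|\nabla u|^q\chi^qe^{-\varphi}
\leq\iint|u|^q\big((\chi^q)_\tau+k|\nabla\chi|^q\big)e^{-\varphi}.
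\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem1} to $w=\chi^qe^{-\varphi}$, which is admissible because $t<T$. By
\eqref{struct}, and then by Young's inequality and $q/p>1$,
\begin{equation*}
\begin{aligned}
\frac qp\,e^{\varphi}A\cdot\nabla(uw)
&\geq\frac qp\Big(d_0(\chi|\nabla u|)^q
-\sqrt n\,d_1(\chi|\nabla u|)^p\,|u|\,\big(q|\nabla\chi|+\chi|\nabla\varphi|\big)\Big)\\
&\geq d_0(\chi|\nabla u|)^q-k|u|^q\big(|\nabla\chi|^q+\chi^q|\nabla\varphi|^q\big),
\end{aligned}
\end{equation*}
where $k=k(p,n,d_0,d_1)$ does not depend on $\kappa$. Also
$e^\varphi w_\tau=(\chi^q)_\tau-\chi^q\varphi_\tau$. So \eqref{key} follows from
\eqref{test} provided that $k|\nabla\varphi|^q\leq\varphi_\tau$. Since
$|\nabla d|\leq1$,
\begin{equation*}
|\nabla\varphi|^q\leq\Big(\frac{\kappa q}p\Big)^q\Big(\frac{(s-d)_+}{T-\tau}\Big)^{q/p},
\qquad
\varphi_\tau=\frac\kappa p\Big(\frac{(s-d)_+}{T-\tau}\Big)^{q/p},
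\end{equation*}
and it suffices to take $\kappa=p\,(kq^q)^{-1/p}$.
\end{proof}

\section{Proof of Theorem \ref{Th1}: estimate of the limiting profile}

We first compare the peaking regime with the weight. For all $\omega,r>0$ and $\tau<T$,
\begin{equation}\label{elem}
\omega(T-\tau)^{-\frac1{p+\mu}}-\kappa\,r^{\frac qp}(T-\tau)^{-\frac1p}
\leq\kappa^{-\frac p\mu}\,\omega^{\frac{p+\mu}\mu}r^{-\frac q\mu}.
\end{equation}
Indeed, with $z=(T-\tau)^{-1/(p+\mu)}$ and $B=\kappa r^{q/p}$, the left-hand side is
$z(\omega-Bz^{\mu/p})$. It is positive only if $z<(\omega/B)^{p/\mu}$, and then it is
less than $\omega(\omega/B)^{p/\mu}$, which is the right-hand side.

Fix $s\in(0,T^{1/q})$ and put
\begin{equation*}
t_0=T-s^q,\qquad c=2^q\kappa^{-p},\qquad
M=\exp\Big(c^{1/\mu}\omega^{\frac{p+\mu}\mu}s^{-\frac q\mu}\Big).
\end{equation*}
Inequality \eqref{elem} with $r=s/2$ shows that
\begin{equation}\label{two}
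F_\mu(t_0)\leq e^\kappa M,\qquad\text{and}\qquad
F_\mu(\tau)e^{-\varphi(\tau,x)}\leq M\quad\text{if }d(x)\leq s/2 .
\end{equation}
By \eqref{global} and the first of these bounds,
\begin{equation}\label{early}
h(t,s)+E(t,s)\leq e^\kappa M\qquad\forall\,t\leq t_0 .
\end{equation}

For $t_0<t<T$ we use Lemma \ref{Lem2} with $\chi(x)=\min\{1,(4d(x)/s-1)_+\}$. In
$\Omega(s)$ we have $\chi=1$ and $\varphi=0$. Moreover $|\nabla\chi|\leq4/s$, and
$\nabla\chi=0$ where $d>s/2$. Hence \eqref{key}, \eqref{global}, \eqref{two} and
$t-t_0<s^q$ give
\begin{equation}\label{late}
\begin{aligned}
h(t,s)+d_0\big(E(t,s)-E(t_0,s)\big)
&\leq\int_\Omega|u(t_0,x)|^qdx
+\frac{4^qk}{s^q}\int_{t_0}^t\int_{\{d\leq s/2\}}|u|^qe^{-\varphi}dx\,d\tau\\
&\leq e^\kappa M+4^qkM .
\end{aligned}
\end{equation}
Since $E(t_0,s)\leq e^\kappa M$ by \eqref{early}, estimate \eqref{main} holds with
$c_1=e^\kappa+\max(1,d_0^{-1})(e^\kappa+4^qk)$. The theorem is proved.\qed

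\begin{remark}
If $s\geq T^{1/q}$, one can let $t_0\to0$ in the first line of \eqref{late}. Thus
\eqref{main} holds for \emph{all} $s>0$ if $c_1$ is replaced by
$c_1\big(1+\|u_0\|_{L^q(\Omega)}^q\big)$. In this version no constant depends on $T$.
\end{remark}

The next two examples are not part of the proof. They confirm what was said about the
constants in Remark \ref{Rem1}.

\medskip
{\bf Example 1.} Let $u$ be the positive constant with
$|\Omega|u^q=\exp(\omega T^{-1/(p+\mu)})$. It solves \eqref{eq} and satisfies
\eqref{global}. If $\omega$, $\mu$ and a small $s$ are fixed and $T\to0$, then
$h(t,s)\to\infty$. So $c_1,c_2,c_3$ cannot all be independent of both $T$ and $u_0$.

\medskip
{\bf Example 2.} Let $\Omega=(0,1)$ and $a_1=D|\xi|^{p-1}\xi$ with $D\geq1$. Given
$\omega,\mu>0$ and $s\in(0,1/3)$, put
\begin{equation*}
N=\Big(\frac D{2^qq^p}\Big)^{\frac1\mu}\omega^{\frac{p+\mu}\mu}s^{-\frac q\mu},\qquad
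\ell=\frac N{2qs},\qquad y=\Big(\frac\omega N\Big)^{p+\mu},
\end{equation*}
so that $qD\ell^q=N/y$. The function
\begin{equation*}
u(t,x)=(q\ell/2)^{1/q}\exp\big(N/q-D\ell^q(T-t)-\ell x\big)
\end{equation*}
solves \eqref{eq}, and integration gives $h(t)+E(t)\leq\exp\big(N-N(T-t)/y\big)$. The
last exponent is nonpositive if $T-t\geq y$. If $T-t<y$, it is at most
$N\leq\omega(T-t)^{-1/(p+\mu)}$. Hence \eqref{global} holds. On the other hand,
\begin{equation*}
\lim_{t\to T}h(t,s)=\tfrac12e^N\big(e^{-q\ell s}-e^{-q\ell(1-s)}\big)
\geq\tfrac12\big(e^{N/2}-1\big).
\end{equation*}
Letting $s\to0$, we see that an estimate \eqref{main} valid for all solutions requires
$c_2\geq\frac12(D2^{-q}q^{-p})^{1/\mu}$. For $D>2^qq^p$ this is unbounded as $\mu\to0$.
The example also shows that the powers of $\omega$ and $s$ in \eqref{main} are optimal
for the class \eqref{global} as a whole. Since $u$ depends on $s$, it does not exhibit a
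single solution that has this profile for all $s$.

\section{Large solutions under degenerate absorption: proof of Theorem \ref{Th2}}

\begin{definition}\label{Def2}
A function $u\in C((0,T);L^q(\Omega))$ is an energy solution of \eqref{abs} if the
following holds for all $0<t_0<t<T$ and all open $\Omega'\Subset\Omega$. Let
$Q'=(t_0,t)\times\Omega'$ and
$V=L^q((t_0,t);W_0^{1,q}(\Omega'))\cap L^{\lambda+1}(Q')$. Then
$\nabla u\in L^q(Q')$, $u\in L^{\lambda+1}(Q')$, $(|u|^{p-1}u)_\tau\in V^*$, and
\begin{equation*}
\int_{t_0}^t\langle(|u|^{p-1}u)_\tau,\eta\rangle\,d\tau
+\iint\big(A\cdot\nabla\eta+b|u|^{\lambda-1}u\,\eta\big)=0\qquad\forall\,\eta\in V.
\end{equation*}
\end{definition}

\begin{lemma}\label{Lem3}
An energy solution of \eqref{abs} satisfies \eqref{key} with the finite term
$\iint b|u|^{\lambda+1}\chi^qe^{-\varphi}$ added to the left-hand side.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{stek} now also contains $\int_\Omega f_\delta uw\,dx$, where
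$f=b|u|^{\lambda-1}u$ and $f_\delta$ is its average over $(\tau-\delta,\tau)$. Since
$f_\delta\to f$ in $L^{(\lambda+1)/\lambda}_{loc}(Q)$, the left-hand side of \eqref{test}
gains the term $\frac qp\iint b|u|^{\lambda+1}w\geq\iint b|u|^{\lambda+1}w$. The proof of
Lemma \ref{Lem2} is unchanged.
\end{proof}

{\bf Proof of Theorem \ref{Th2}.} We absorb the right-hand side of \eqref{key} into the
new term by taking for $\chi$ a high power of a cut-off function. This device is
classical for equations with absorption (see, for example, \cite{Br}). Below, $C$ denotes
constants that depend on the same quantities as $K_1$. Put
\begin{equation*}
\sigma=\frac q{\lambda-p},\qquad\gamma=1+\sigma=\frac{\lambda+1}{\lambda-p},\qquad
m=q\gamma,\qquad\theta=\frac\sigma{m-1}.
\end{equation*}
Then $\theta=\frac{p+1}{1+p(\lambda+2)}$ and $m-1=\frac{1+p(\lambda+2)}{\lambda-p}$ are
the exponents in \eqref{main2}. For $0<\varepsilon<\bar s$ define
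\begin{equation*}
I=\int_\varepsilon^{\bar s}g^\theta dr,\qquad
\zeta(x)=\frac1I\int_0^{d(x)}g^\theta\,\mathbf 1_{(\varepsilon,\bar s)}\,dr,\qquad
\psi(\tau)=\min\{1,(4\tau/T-1)_+\}.
\end{equation*}
We apply Lemma \ref{Lem3} with $t_0=T/4$ and $\chi=(\psi\zeta)^\gamma$. This function
vanishes at $\tau=t_0$ and equals $1$ in $[T/2,t]\times\Omega(s)$. Let
$Z=m\psi'\zeta^q+k\gamma^q|\nabla\zeta|^q$. Young's inequality with the conjugate
exponents $(\lambda+1)/q$ and $\gamma$ gives
\begin{equation*}
|u|^q\big((\chi^q)_\tau+k|\nabla\chi|^q\big)\leq|u|^q(\psi\zeta)^{m-q}Z
\leq b|u|^{\lambda+1}\chi^q+b^{-\sigma}Z^\gamma .
\end{equation*}
The terms with $|u|^{\lambda+1}$ cancel. By \eqref{pot}, the left-hand side of
\eqref{main2} is therefore at most
\begin{equation}\label{rest}
C\iint F_\mu(\tau)^\sigma e^{-\varphi}\,g(d)^{-\sigma}
\big((\psi')^\gamma\zeta^m+|\nabla\zeta|^m\big).
\end{equation}

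Let $K_2=\kappa^{-p/\mu}\sigma^{(p+\mu)/\mu}$, and let $M_1$ be the exponential factor in
\eqref{main2}. Inequality \eqref{elem}, with $\sigma\omega$ in place of $\omega$ and
$r=s-\bar s$, reads
\begin{equation*}
F_\mu(\tau)^\sigma\leq M_1\exp\big(\kappa(s-\bar s)^{q/p}(T-\tau)^{-1/p}\big).
\end{equation*}
Where $\nabla\zeta\neq0$ we have $d\leq\bar s$, and where $\psi'\neq0$ we have
$T-\tau\geq T/2>s^q/2$. In both cases $F_\mu^\sigma e^{-\varphi}\leq CM_1$.

It remains to integrate in $x$. Since $g$ is nondecreasing,
$\zeta\leq\min\{1,\bar s\,g(d)^\theta/I\}$. Using $\sigma=\theta(m-1)$, and the coarea
formula in the second line, we get
\begin{equation*}
\begin{aligned}
\int_\Omega g(d)^{-\sigma}\zeta^m dx
&\leq\int_\Omega g(d)^{-\sigma}\zeta^{m-1}dx\leq|\Omega|\,s_\Omega^{m-1}I^{1-m},\\
\int_\Omega g(d)^{-\sigma}|\nabla\zeta|^m dx
&\leq I^{-m}\int_{\{\varepsilon<d<\bar s\}}g(d)^\theta dx\leq C_\Omega I^{1-m}.
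\end{aligned}
\end{equation*}
So \eqref{rest} does not exceed $CM_1I^{1-m}$, and \eqref{main2} follows as
$\varepsilon\to0$.\qed

\begin{thebibliography}{99}

\bibitem{AL} H.\,W.~Alt, S.~Luckhaus, Quasilinear elliptic-parabolic differential
equations, Math. Z. \textbf{183}, 311--341 (1983).

\bibitem{Ar} D.\,G.~Aronson, Bounds for the fundamental solution of a parabolic equation,
Bull. Amer. Math. Soc. \textbf{73}, 890--896 (1967).

\bibitem{Br} H.~Brezis, Semilinear equations in $\mathbb R^N$ without condition at
infinity, Appl. Math. Optim. \textbf{12}, 271--282 (1984).

\bibitem{DPP} Y.~Du, R.~Peng, P.~Pol\'a\v{c}ik, The parabolic logistic equation with
blow-up initial and boundary values, J. Anal. Math. \textbf{118}, 297--316 (2012).

\bibitem{GSh} V.\,A.~Galaktionov, A.\,E.~Shishkov, Saint-Venant's principle in blow-up for
higher order quasilinear parabolic equations, Proc. Roy. Soc. Edinburgh Sect. A
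\textbf{133}, 1075--1119 (2003).

\bibitem{Gr1} A.~Grigor'yan, Integral maximum principle and its applications, Proc. Roy.
Soc. Edinburgh Sect. A \textbf{124}, 353--362 (1994).

\bibitem{Gr2} A.~Grigor'yan, Analytic and geometric background of recurrence and
non-explosion of the Brownian motion on Riemannian manifolds, Bull. Amer. Math. Soc.
\textbf{36}, 135--249 (1999).

\bibitem{KSSh} A.\,A.~Kovalevsky, I.\,I.~Skrypnik, A.\,E.~Shishkov, Singular Solutions of
Nonlinear Elliptic and Parabolic Equations (De Gruyter Series in Nonlinear Analysis and
Applications 24, De Gruyter, 2016).

\bibitem{SGKM} A.\,A.~Samarskii, V.\,A.~Galaktionov, S.\,P.~Kurdyumov, A.\,P.~Mikhailov,
Regimes with Peaking in Problems for Quasilinear Parabolic Equations (Nauka, Moscow,
1987). (in Russian)

\bibitem{Sh} A.~Shishkov, Large solutions of parabolic logistic equation with spatial and
temporal degeneracies, Discrete Contin. Dyn. Syst. Ser. S \textbf{10}, 895--907 (2017).

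\bibitem{ShSh} A.\,E.~Shishkov, A.\,G.~Shchelkov, Blow-up boundary regimes for general
quasilinear parabolic equations in multidimensional domains, Sb. Math. \textbf{190},
447--479 (1999).

\bibitem{SY} A.\,E.~Shishkov, Ye.\,A.~Yevgenieva, Localized peaking regimes for
quasilinear parabolic equations, arXiv:1802.03717 (2018).

\bibitem{SY2} A.\,E.~Shishkov, Ye.\,A.~Yevgenieva, Localized blow-up regimes for
quasilinear doubly degenerate parabolic equations, Mat. Zametki \textbf{106}, No~4,
622--635 (2019); arXiv:1811.00629. (in Russian)

\bibitem{Su} P.~S\"urig, Sharp sub-Gaussian upper bounds for subsolutions of Trudinger's
equation on Riemannian manifolds, Nonlinear Anal. \textbf{249}, 113641 (2024);
arXiv:2309.01218.

\end{thebibliography}
\end{document}
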